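# A short proof of the Manzano–Nelli area growth theorem for minimal graphs in $\mathbb E(\kappa,\tau)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manzano and Nelli bounded the extrinsic area growth of minimal graphs in $\mathbb E(\kappa,\tau)$, $\kappa\le 0$, that have zero boundary values or a boundary of controlled length. We give a one-page proof that uses only the form of the metric and the divergence theorem. It treats all the spaces and both boundary hypotheses at once, computes no geodesics, and needs no boundary regularity. As a supplement, we improve the rate $Re^{R\sqrt{-\kappa}}$ for $\kappa<0$ to $\sqrt R\,e^{R\sqrt{-\kappa}}$, and show that this rate is optimal in $\mathbb H^2(\kappa)\times\mathbb R$.

## 1. The theorem

Fix $\kappa\le0$ and $\tau\in\mathbb R$, and put $a=\sqrt{-\kappa}$. The complete simply connected surface of curvature $\kappa$ is
$$M=\{(x,y):1+\tfrac\kappa4(x^2+y^2)>0\},$$
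with metric $\lambda^2(dx^2+dy^2)$, where $\lambda=(1+\frac\kappa4(x^2+y^2))^{-1}$. Inner products, gradients and divergences are taken in $M$. The space $\mathbb E(\kappa,\tau)$ is $M\times\mathbb R$, with the metric in which a curve $(p(s),z(s))$ has squared speed
$$|p'|^2+\big(z'+\langle Z,p'\rangle\big)^2,\qquad Z=\frac\tau\lambda\,(y\,\partial_x-x\,\partial_y).\tag{1}$$
This is the model used in [MN]. Note that $|Z|=|\tau|\sqrt{x^2+y^2}$.

Let $\Omega\subset M$ be open, and let $\Sigma$ be the graph of $u\in C^2(\Omega)$. By (1), the area element of $\Sigma$ is $W=\sqrt{1+|\nabla u+Z|^2}$ times that of $M$. The graph is minimal when $u$ satisfies the Euler–Lagrange equation of $\int W$, which is
$$\operatorname{div}X=0,\qquad X=\frac{\nabla u+Z}{W}.\tag{2}$$
Clearly $|X|<1$.

Let $D_R\subset M$ and $B_R\subset\mathbb E(\kappa,\tau)$ be the open metric balls of radius $R$ about the origin. Put $L(R)=\operatorname{length}(\partial D_R)$, so that $L(R)=2\pi R$ if $\kappa=0$ and $L(R)=\frac{2\pi}a\sinh(aR)$ if $\kappa<0$. The length of a set means its one-dimensional Hausdorff measure. For piecewise regular arcs this is the usual length.

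**Theorem A** (Manzano–Nelli [MN, Theorem 1]). *Let $\Sigma$ be a minimal graph over $\Omega$, and assume one of the following:*

1. *$u$ extends continuously to $\partial\Omega$ with zero boundary values;*
2. *there is $K>0$ such that $\operatorname{length}\partial(\Omega\cap D_R)\le K\,L(R)$ for all large $R$.*

*Then, as $R\to\infty$,*
$$\operatorname{area}(\Sigma\cap B_R)=\begin{cases}O(R^2)&\text{in }\mathbb R^3\quad(\kappa=\tau=0),\\ O(R^3)&\text{in }\mathrm{Nil}_3(\tau)\quad(\kappa=0,\ \tau\ne0),\\ O(Re^{aR})&\text{if }\kappa<0.\end{cases}$$

The statement in [MN] also assumes that $\partial\Omega$ is piecewise regular, and that $u$ has continuous or infinite boundary values on each arc. We need neither assumption. The centre of the ambient balls does not matter, since replacing $R$ by $R+\text{const}$ changes each rate by a bounded factor.

### Previous proofs

The only proof of the full theorem that I know is the original one. It has two parts.

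* **The height of $B_R$** [MN, Section 2, Lemmas 1 and 3]. The geodesic equations are derived and solved explicitly. In $\mathrm{Nil}_3$, the height is maximized over all geodesics by analysing the critical points of a transcendental function. For $\kappa<0$ and $\tau\neq0$, four families of geodesics are written down and estimated.
* **Two area inequalities** [MN, Lemmas 4 and 5], inspired by Elbert and Rosenberg [ER, Lemma 4.1]. They use a truncation of $u$, a radial cut-off function, a splitting of the boundary into three parts, and a limit evaluated by the coarea formula.

Some special cases have other proofs. The Euclidean case with zero boundary values is in Li and Wang [LW, Lemma 1]. For entire graphs in $\mathbb R^3$ or in a product, the classical calibration argument bounds the area by half that of $\partial B_R$; see [CM, Chapter 1] for $\mathbb R^3$. For entire graphs in $\mathrm{Nil}_3$, the cubic bound also follows from Manzano's recent gradient estimate [M], which rests on the Calabi–Lee duality and the Cheng–Yau estimates.

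### What is new

The proof below replaces the whole study of geodesics by a three-line estimate valid for every curve. It also replaces the two area inequalities by a single one, which covers both hypotheses. That inequality comes from one application of the divergence theorem, with no radial cut-off, no coarea formula, and no integration along $\partial\Omega$.

Two underlying ideas are classical. Testing the minimal surface equation with a bounded function of $u$ is done in [GT, Chapter 16], [ER] and [MN]. Bounding the height along arbitrary curves is the easy half of the ball–box estimate in sub-Riemannian geometry.

Section 2 contains the entire proof of Theorem A. Section 3, on which that proof does not depend, establishes the following improvement.

**Theorem B.** *If $\kappa<0$, then under the hypotheses of Theorem A,*
$$\operatorname{area}(\Sigma\cap B_R)=O(\sqrt R\,e^{aR}).$$
*For $\tau=0$, there is a minimal graph over a connected domain with piecewise geodesic boundary that satisfies hypothesis 2 and has $\operatorname{area}(\Sigma\cap B_R)\ge c\sqrt R\,e^{aR}$ for some $c>0$ and all large $R$.*

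## 2. Proof of Theorem A

Fix $R>0$, and put $U=\Omega\cap D_R$ and
$$w=\begin{cases}1+|\tau|R&\text{if }\kappa=0,\\ 1+2|\tau|/a&\text{if }\kappa<0.\end{cases}$$
Since $x^2+y^2<4/a^2$ on $M$ when $\kappa<0$, in both cases $1+|Z|\le w$ on $D_R$.

**Lemma 1.** $B_R\subset D_R\times(-wR,wR)$.

*Proof.* Let $(p(s),z(s))$ be a unit-speed curve of length less than $R$ starting at the origin. By (1), $|p'|\le1$ and $|z'+\langle Z,p'\rangle|\le1$. Hence $p$ stays in $D_R$, and $|z'|\le1+|Z|\le w$. ∎

**Lemma 2.** *Let $\Gamma\subset\partial U$ be a compact set of finite length such that $u|_U$ tends to $0$ at every point of $\partial U\setminus\Gamma$. Then for every $h>0$,*
$$\operatorname{area}\big(\Sigma\cap(D_R\times(-h,h))\big)\le 2w\operatorname{area}(D_R)+7h\operatorname{length}(\Gamma).$$

*Proof.* We must bound the integral of $W$ over $U\cap\{|u|<h\}$. On $U$,
$$W=\frac1W+\langle X,Z\rangle+\langle X,\nabla u\rangle\le w+\langle X,\nabla u\rangle.\tag{3}$$
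The set $\{u=0,\ \nabla u\ne0\}$ is a curve, so it has zero area. By (3), the set $U\cap\{u=0\}$ therefore contributes at most $w\operatorname{area}(D_R)$. It remains to show that
$$\int_QW\le w\operatorname{area}(D_R)+7h\ell\tag{4}$$
for every compact $Q\subset U\cap\{0<|u|<h\}$ and every $\ell>\operatorname{length}(\Gamma)$.

Choose a continuous $\chi:\mathbb R\to[0,1]$ that equals $1$ on $u(Q)$ and has compact support in $\{0<|t|<h\}$. Put $f(t)=\int_0^t\chi$, and define
$$Y=f(u)X\ \text{ on }U,\qquad Y=0\ \text{ on }M\setminus U.$$
Then $|Y|\le h$. Since $f$ vanishes near $0$, the field $Y$ vanishes near each point of $\partial U\setminus\Gamma$, so it is $C^1$ on $M\setminus\Gamma$. On $U$, (2) and (3) give $\operatorname{div}Y=\chi(u)\langle X,\nabla u\rangle\ge\chi(u)(W-w)$. Hence
$$W\,\mathbf 1_Q\le w\,\mathbf 1_{D_R}+\operatorname{div}Y\qquad\text{on }M\setminus\Gamma.\tag{5}$$

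By compactness and the definition of length, $\Gamma$ is covered by finitely many arbitrarily small open discs, centred on $\Gamma$, whose radii add up to less than $\ell$. Take them in general position, and so small that they miss $Q$ and that each circumference is at most $7$ times the radius (as $2\pi<7$). The complement $V$ of their union contains $Q$, misses $\Gamma$, and has piecewise smooth boundary of length at most $7\ell$. Since $Y$ has bounded support, the divergence theorem gives
$$\int_V\operatorname{div}Y\le\int_{\partial V}|Y|\le 7h\ell.$$
Integrating (5) over $V$ now gives (4). ∎

*Proof of Theorem A.* Under hypothesis 1, take $\Gamma=\partial U\cap\partial D_R$ and $K=1$. Under hypothesis 2, take $\Gamma=\partial U$. In both cases, for large $R$, Lemma 2 applies and $\operatorname{length}(\Gamma)\le KL(R)$. Also $\operatorname{area}(D_R)=\int_0^RL\le R\,L(R)$. The two lemmas, with $h=wR$, give
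$$\operatorname{area}(\Sigma\cap B_R)\le(2+7K)\,w\,R\,L(R).$$
If $\kappa=0$, then $wRL(R)=2\pi R^2(1+|\tau|R)$. If $\kappa<0$, then $w$ is constant and $L(R)\le\frac\pi ae^{aR}$. These are the three stated rates. ∎

## 3. Supplement: proof of Theorem B

Now let $\kappa<0$, so that $w$ does not depend on $R$.

### The upper bound

The gain comes from the fact that most of the area of $D_R$ lies near its boundary, where $B_R$ is thin.

Let $r$ be the distance to the origin in $M$. Along a unit-speed curve $(p,z)$, write $p'=r'\nabla r+v$ with $v\perp\nabla r$. The field $Z$ is orthogonal to $\nabla r$. So by (1), both $|v|$ and $|z'+\langle Z,v\rangle|$ are at most $\sqrt{1-r'^2}$, and therefore
$$|z'|\le w\sqrt{1-r'^2}.$$
This also holds, wherever $r'$ exists, at times when $p=0$, because then $Z=0$ and $|r'|\le|p'|$. Thus the plane curve $(r,z/w)$ has speed at most $1$ almost everywhere, and
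$$B_R\subset\{r^2+z^2/w^2<R^2\}.$$
Given a point of $B_R$, let $j\ge1$ be the integer with $j-1<R-r\le j$. Then $R^2-r^2\le2Rj$, so the point lies in the box
$$D_{R-j+1}\times\big(-w\sqrt{2Rj},\,w\sqrt{2Rj}\big).$$

Lemma 2, with $\Gamma$ chosen as in the proof of Theorem A, gives a constant $C$ such that
$$\operatorname{area}\big(\Sigma\cap(D_s\times(-h,h))\big)\le C(1+h)e^{as}$$
for all $h>0$ and all large $s$. The left side is nondecreasing in $s$, so after enlarging $C$ this holds for all $s>0$. Summing over the boxes,
$$\operatorname{area}(\Sigma\cap B_R)\le Ce^{aR}\sum_{j\ge1}\big(1+w\sqrt{2Rj}\big)e^{-a(j-1)}=O(\sqrt R\,e^{aR}).$$

### An example attaining the bound

Let $\tau=0$. We use the following case of the Jenkins–Serrin theorem in $\mathbb H^2\times\mathbb R$, due to Nelli and Rosenberg [NR]; see also [MRR, Section 3].

> Mark some pairwise non-adjacent sides of a compact convex geodesic polygon. Suppose that, for every polygon whose vertices are among those of the given one, the marked sides in its boundary make up less than half of its perimeter. Then there is a minimal graph over the interior of the given polygon with boundary values $+\infty$ on the open marked sides and $0$ on the other open sides.

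**Construction.** Let $P\subset M$ be a regular right-angled pentagon. The reflections in its sides generate a group $G$ with fundamental domain $P$, so the images of $P$ tile $M$. Cut off the five corners of $P$ by short geodesic segments. This leaves a convex decagon $P'$, in which we mark the five short sides.

A polygon inscribed in $P'$ has at least three vertices, so it has vertices near two different corners of $P$. Its perimeter therefore stays bounded below as the cuts shrink. For small cuts, the theorem gives a solution $u$ on $P'$ that equals $+\infty$ on the short sides and $0$ on the long sides.

Extend $u$ by $u(gp)=\pm u(p)$ for $g\in G$, with the minus sign when $g$ reverses orientation. The extension is a smooth solution across the long sides and their images, by Schwarz reflection. Indeed, solve the Dirichlet problem with boundary data $u$ on a small disc centred on such a side. By uniqueness the solution is odd, so it vanishes on the diameter. By the maximum principle it equals $u$ on both half-discs.

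We obtain a minimal graph $\Sigma$ over a connected domain $\Omega$, namely $M$ with a small closed quadrilateral removed around each vertex of the tiling. Its boundary values are $\pm\infty$.

**Boundary length.** Comparing areas shows that $O(e^{aR})$ tiles meet $\overline{D_R}$. The set $\partial(\Omega\cap D_R)$ lies in the union of $\partial D_R$ and the short sides in these tiles. So hypothesis 2 holds.

**Area.** Let $I$ be a compact segment in the interior of a short side of $P'$. Take Fermi coordinates $(t,s)\in I\times(0,\delta]$ on a thin strip of $P'$ along $I$. In these coordinates the area element is $\cosh(as)\,dt\,ds\ge dt\,ds$, and $W\ge|\partial_su|$. Let $h_0=\max_t|u(t,\delta)|$. For each $t$ we have $u(t,s)\to+\infty$ as $s\to0$. Integrating first in $s$ gives
$$\int_{P'\cap\{|u|<h\}}W\ge\operatorname{length}(I)\,(h-h_0)\qquad\text{for }h>h_0.$$
By symmetry, the same bound holds in every tile.

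Comparing areas again, $D_{R-1}$ contains at least $c_1e^{aR}$ tiles for some $c_1>0$ and all large $R$. In the product metric, $D_{R-1}\times(-\sqrt R,\sqrt R)\subset B_R$ for $R\ge1$, because $(R-1)^2+R\le R^2$. Hence, for large $R$,
$$\operatorname{area}(\Sigma\cap B_R)\ge c_1\operatorname{length}(I)\,(\sqrt R-h_0)\,e^{aR}.$$
This completes the proof of Theorem B. ∎
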